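\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\Mark{\mathcal{M}}
\newcommand\Two{\mathsf{Two}}
\newcommand\NE{\mathsf{NE}}
\newcommand\blank{\Box}

\title{Subshifts, Groups and Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study existential monadic second-order logic (EMSO) over colorings of an
arbitrary infinite finitely generated group. One set quantifier always
suffices: sofic subshifts are the sets defined with the prefix
$\exists X\forall z$, and every EMSO sentence can be given the prefix
$\exists X\forall x\forall y\exists z$. The prefix $\exists X\forall x\exists y$
suffices exactly when the sunny-side-up subshift is sofic, as it is in the
plane. These lengths are optimal. For automatic and virtually polycyclic groups,
the characterization of EMSO by doubly-marked sets of finite type holds if and
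only if the group has finitely many ends.
\end{abstract}

\section{Introduction}

The usual translation of a finite automaton into monadic second-order logic
spends one set variable on each state. Thomas \cite{Thomas} showed that a single
variable is enough for words. For finite pictures, EMSO corresponds to tiling
systems \cite{GRST}, and Matz \cite{Matz} again reduced the number of set
variables to one. Such a collapse depends on the geometry, since it fails over
general finite structures \cite{Otto}.

For colorings of the whole plane, Jeandel and Theyssier \cite{JT09,JT13} proved
two characterizations. Sofic subshifts are the sets defined by sentences
$\exists X_1\dots\exists X_n\forall z_1\dots\forall z_p\,\psi$ with $\psi$
quantifier-free, and one may take $p=1$. EMSO-definable sets are the projections
of \emph{doubly-marked} sets of finite type, that is, of tilings in which two
given kinds of tiles have to occur. Higher levels of the alternation hierarchy
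were later studied by T\"orm\"a \cite{Torma} and by Pallen and T\"orm\"a
\cite{PT}. These works concern $\ZZ^2$, and the number $n$ in the two
characterizations is unbounded.

Two ways of saving decorations are known. The first cuts the space into finite
pieces and writes the decoration of the border of each piece in its interior.
Balliu et al.\ \cite{Balliu} use it to certify any locally checkable labeling
with one arbitrarily sparse bit per node, in graphs of subexponential growth. The
second relies on non-amenability. Seward \cite{Seward} shows that every compact
metrizable action of a countable non-amenable group is a factor of a subshift on
$n$ colors, where $n$ depends only on the group, and $n=2$ if the group contains
$F_2$.

We determine the least number of quantifiers that EMSO needs over \emph{every}
infinite finitely generated group. The answer depends only on the
\emph{sunny-side-up} subshift, formed by the subsets of the group with at most one
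element. This subshift is sofic over $\ZZ^d$ and over hyperbolic groups \cite{DY},
but not over all groups \cite{ABS}.
\begin{itemize}
\item Over every group, sofic subshifts correspond to the prefix
  $\exists X\forall z$, and EMSO to the prefix
  $\exists X\forall x\forall y\exists z$
  (Theorems~\ref{thm:sofic} and~\ref{thm:four}).
\item A shorter prefix captures EMSO if and only if the sunny-side-up subshift is
  sofic, and that prefix is $\exists X\forall x\exists y$. Under the same
  condition, and only then, both characterizations of \cite{JT09} hold, with
  finitely many markers in place of two
  (Theorem~\ref{thm:three} and Corollary~\ref{cor:length}).
\item If the group has infinitely many ends, no fixed number of markers is enough
  (Theorem~\ref{thm:ends}). Among automatic and virtually polycyclic groups, two
  markers are enough in all other cases (Theorem~\ref{thm:two}).
\end{itemize}
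In the plane, this shows that exactly two minimal prefixes capture EMSO:
$\exists X\forall x\exists y$ and $\exists X\exists x\exists y\forall z$.

The new tool is Lemma~\ref{lem:code}, which stores a coloring in one sparse set
and treats amenable and non-amenable groups alike. Over $\ZZ^2$ alone, the first
method above would be enough for that step. We do not settle the exact number of
markers for all one-ended groups; see Section~\ref{sec:open}.

\section{Symbolic Spaces and Logic over a Group}

\subsection{Configurations}

Throughout, $G$ is an infinite group with identity $e$ and a finite symmetric
generating set $A\not\ni e$. Its elements are called \emph{cells}. The Cayley
graph joins $z$ to $za$ for $a\in A$. We write $d$ for its distance and $B_r$ for
the ball of radius $r$ around $e$, so that $B_rB_{r'}=B_{r+r'}$. A set is
\emph{$s$-separated} if its distinct cells are at distance more than $s$. We refer
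to \cite{DK} for standard facts on amenability, ends and polycyclic groups.

Given a finite set $Q$ of colors, a \emph{configuration} is a map $M:G\to Q$.
Subsets of $G$ are identified with $\{0,1\}$-configurations. The group acts on the
compact space $Q^G$ by $(gM)(z)=M(g^{-1}z)$. The \emph{$r$-pattern} of $M$ at $z$
is the map $g\mapsto M(zg)$ on $B_r$. A map $\delta$ between spaces of
configurations is \emph{local} if, for some $r$, the color $\delta(M)(z)$ is a
function of the $r$-pattern of $M$ at $z$. It is a \emph{projection} if $r=0$. A
\emph{subshift of finite type} (SFT) of radius $r$ consists of the configurations
whose $r$-patterns all belong to a given list. A \emph{sofic subshift} is a
projection of an SFT.

\begin{definition}
Let $\Sigma$ be an SFT and let $Q_1,\dots,Q_k$ be sets of colors, called
\emph{markers}. The associated \emph{$k$-marked set} consists of the
configurations of $\Sigma$ in which, for each $i$, some cell has its color in
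$Q_i$. The \emph{$k$-pointed set} is defined likewise with ``exactly one cell''.
We write $\Mark_k$ for the class of projections of $k$-marked sets.
\end{definition}

Thus $\Mark_0$ is the class of sofic subshifts, and
$\Mark_k\subseteq\Mark_{k+1}$. We describe such sets by layers of colors subject
to local rules. A marker may be any local condition, because its truth value can
be recorded on a new layer. A sofic constraint may be used as if it were a local
rule, by adding a layer that carries an SFT projecting onto it.

\subsection{Structures}

A configuration is viewed as a structure with domain $G$, a function
$z\mapsto za$ for each $a\in A$, and a unary predicate for each color. For
$G=\ZZ^2$ this is the setting of \cite{JT09}. Terms have the form $zg$ with
$g\in G$. Quantifier-free formulas in one variable $z$ therefore express exactly
the properties of a pattern at $z$, set variables being treated as layers. In
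particular, SFTs are the sets defined by sentences $\forall z\,\psi(z)$. Here and
below, $\psi$, $\psi_i$ and $\chi$ denote quantifier-free formulas.

\subsection{Definability}

An EMSO sentence has the form $\exists X_1\dots\exists X_n\,\phi$ with $\phi$
first-order (FO). The sets it defines are projections of FO-definable sets.
Conversely, projections of marked or pointed sets are EMSO-definable. None of
these classes depends on the choice of $A$.

\begin{definition}
A \emph{prefix} is a sequence of existential set quantifiers followed by a sequence
of first-order quantifiers. It is \emph{complete} over $G$ if every
EMSO-definable set, over any set of colors, is defined by this prefix followed by a
quantifier-free formula.
\end{definition}

\section{Hanf's Lemma and Pointed Sets}

Hanf's lemma \cite[Section~2.4]{EF} applies to our structures because they have
bounded degree. It says that for every FO sentence there are $r,t\geq1$ with the
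following property. If each $r$-pattern occurs equally often in $M$ and $N$, or at
least $t$ times in both, then $M$ and $N$ agree on the sentence. As in
\cite{JT09}, we use it to reduce EMSO to counting.

\begin{proposition}\label{prop:pointed}
Every EMSO-definable set is the projection of a $k$-pointed set with pairwise
disjoint markers, for some $k\geq1$.
\end{proposition}

\begin{proof}
It is enough to treat an FO-definable set. Such a set is a finite union of
classes, each described by numbers $n_P\leq t$: the $r$-pattern $P$ occurs exactly
$n_P$ times if $n_P<t$, and at least $t$ times if $n_P=t$. Take $k\geq1$ with
$k\geq\sum_Pn_P$ for all these classes.

For one class, choose disjoint sets $I_P\subseteq\{1,\dots,k\}$ with $|I_P|=n_P$.
Add a layer with values in $\{0,\dots,k\}$ and two rules:
\begin{itemize}
\item a cell with a value in $I_P$ has $r$-pattern $P$;
\item if $n_P<t$, every cell with $r$-pattern $P$ has a value in $I_P$.
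\end{itemize}
Let the $i$th marker be the value $i$. This pointed set projects onto the class;
the values that belong to no $I_P$ can be put on any of the infinitely many unused
cells. For the union, give the classes disjoint sets of colors and require adjacent
cells to use the same set.\qed
\end{proof}

\section{Characterization of Sofic Subshifts with One Set Quantifier}

We shall record a decoration only on a set $W$ of walls, which cuts $G$ into
bounded pieces. The record fits in one bit per cell when there is enough room
around $W$, in the following sense.

\begin{definition}
A set $W\subseteq G$ is \emph{$(b,R)$-expanding} if $|FB_R|\geq b|F|$ for every
finite $F\subseteq W$. Its \emph{$\rho$-islands} are the connected components of
$G\setminus W$ when cells at distance at most $2\rho$ are declared adjacent.
\end{definition}

\begin{lemma}\label{lem:walls}
For all $\rho,b\geq1$ and $k\geq0$ there are $R,D$ such that every set $F_0$ of at
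most $k$ cells lies in a $(b,R)$-expanding set whose $\rho$-islands have diameter
at most $D$.
\end{lemma}

\begin{proof}
If $G$ is not amenable, F{\o}lner's criterion gives $\varepsilon>0$ such that
$|FB_1|\geq(1+\varepsilon)|F|$ for all finite $F$. Take $W=G$ and
$(1+\varepsilon)^R\geq b$.

If $G$ is amenable, we use the tiling theorem of Downarowicz, Huczek and Zhang
\cite{DHZ}: for every finite $E\subseteq G$ and $\varepsilon>0$, the group can be
partitioned into left translates of finitely many finite sets, so that each tile
$T$ satisfies $|\{z\in T: zE\not\subseteq T\}|\leq\varepsilon|T|$. Apply it with
$E=B_{2\rho}$ and $\varepsilon=1/(b(k+1))$, and call $\partial T$ the set just
counted. It is nonempty because $G$ is infinite.

Let $W=F_0\cup\bigcup_T\partial T$, and let $R=D$ bound the diameters of the
tiles. Each island lies in one tile. Moreover
$b|W\cap T|\leq b(k+1)|\partial T|\leq|T|$. For finite $F\subseteq W$, the set
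$FB_R$ contains all tiles that meet $F$, so $|FB_R|\geq b|F|$.\qed
\end{proof}

Let $\blank$ be a blank symbol. The \emph{support} of a configuration over
$Q\cup\{\blank\}$ is the set of its non-blank cells. The order of the quantifiers
matters in the next lemma: $b$ does not depend on $R$.

\begin{lemma}\label{lem:code}
For every $Q$ and $s\geq0$ there is $b$ with the following property. For every
$R$ there is a local map $\delta:\{0,1\}^G\to(Q\cup\{\blank\})^G$ such that each
configuration $\omega$ with $(b,R)$-expanding support equals $\delta(X)$ for some
$s$-separated set $X$.
\end{lemma}

\begin{proof}
Hall's theorem will provide a place for each bit of $\omega$. The difficulty is
that describing this assignment may take more room than the bits themselves. We
shall group the cells into large districts and alter the assignment until each
district has only two addresses to remember.

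\smallskip\noindent\emph{Slots.}
Let $t=s+1$ and $K=54t$. On a geodesic, choose $g_0=e,g_1,\dots,g_{18}$ with
$d(g_i,g_j)=t|i-j|$. Let $\Lambda$ be a maximal $K$-separated set, whose cells are
called \emph{slots}. We represent a map $j:\Lambda\to\{3,\dots,18\}$ by the
$s$-separated set
\[
X=\bigcup_{p\in\Lambda}\{p,\ pg_1,\ pg_{j(p)}\}.
\]
Cells from different triples are more than $18t$ apart. So if
$\{z,zg_1,zg_i\}\subseteq X$ with $3\leq i\leq18$, these three cells form the
triple of some slot $p$. Their mutual distances $t<(i-1)t<it$ are distinct, which
forces $z=p$ and $i=j(p)$. Hence $\Lambda$ and $j$ can be read locally from $X$,
and \emph{we may write four bits on each slot}.

Put $\beta=|B_K|$. Every cell is within distance $K$ of a slot, so
\begin{equation}\label{eq:dense}
|\Lambda\cap EB_K|\geq|E|/\beta\qquad\text{for all finite }E\subseteq G.
\end{equation}
Fix a code of length $\ell\geq1$ bits for the $K$-patterns over $Q\cup\{\blank\}$,
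and let $b=\ell\beta^2$. Given $R$, choose $r\geq R+2K$ such that
\begin{equation}\label{eq:room}
|B_r|/\beta^2\geq4\lceil\log_2(|B_{5r}|+1)\rceil.
\end{equation}
This is possible because $|B_{5r}|\leq|B_r|^5$ and $|B_r|$ tends to infinity.

\smallskip\noindent\emph{Districts.}
Fix an enumeration of $G$ by nondecreasing distance from $e$. The order
\emph{seen from} $z$ ranks the cells $g$ by the position of $z^{-1}g$ in this
enumeration. Choose a maximal $2r$-separated subset of $\Lambda$, whose cells are
called \emph{centers}. Attach each slot to the first center seen from it, and let
$V_c$ be the set of slots attached to $c$. Then
$\Lambda\cap cB_r\subseteq V_c\subseteq cB_{2r}$, and \eqref{eq:dense} gives
\begin{equation}\label{eq:large}
|V_c|\geq|B_{r-K}|/\beta\geq|B_r|/\beta^2.
\end{equation}
The slots of $V_c$ are always taken in the order seen from $c$.

Now let $\omega$ have $(b,R)$-expanding support. A slot is \emph{active} if the
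$K$-pattern of $\omega$ there is not entirely blank. The \emph{message} $m_c$ is
the concatenation of the codes of these patterns over the active slots of $V_c$.

\smallskip\noindent\emph{Finding room.}
Let $E$ be a finite set of active slots. For each of them pick a cell of the
support within distance $K$. The picked cells form a set $F\subseteq EB_K$ with
$|F|\geq|E|/\beta$. By \eqref{eq:dense},
\[
|\Lambda\cap EB_r|\geq|\Lambda\cap FB_RB_K|\geq b|F|/\beta\geq\ell|E|.
\]
By Hall's theorem for locally finite graphs, each active slot can be allotted
$\ell$ slots within distance $r$, no slot being allotted twice. Let $f(c,c')$ count
the slots of $V_{c'}$ allotted to slots of $V_c$. These nonnegative integers
satisfy
\begin{equation}\label{eq:plan}
\sum_{c'}f(c,c')=|m_c|,\quad\ \sum_cf(c,c')\leq|V_{c'}|,\quad\
f(c,c')=0\text{ if }d(c,c')>5r.
\end{equation}

\smallskip\noindent\emph{Removing cycles.}
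Form the bipartite graph with two vertices $c^{\rm out},c^{\rm in}$ for each
center, and with an edge of weight $f(c,c')$ between $c^{\rm out}$ and
$c'^{\,\rm in}$ whenever this weight is positive. We make it a forest by the
classical pivoting argument for transportation problems.

Enumerate its finite cycles and treat them in turn. If all edges of the current
cycle are still present, add and subtract the same integer alternately along it,
so that one weight vanishes and none becomes negative. This preserves
\eqref{eq:plan} and creates no edge. All weights stay in $\{0,\dots,|B_{2r}|\}$, so
a subsequence of the successive weightings converges pointwise. The limit satisfies
\eqref{eq:plan} and has no cycle. We call it $f$ from now on.

Choose a root in each tree, and make every other vertex responsible for the edge
that leads from it towards the root. Each of $c^{\rm out}$ and $c^{\rm in}$ is then
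responsible for at most one edge. That edge is described by its weight (zero if
there is no edge) and by $c^{-1}c'\in B_{5r}$, where $c'$ is the center at its
other end. These two descriptions form the \emph{header} of $c$. By
\eqref{eq:room} and \eqref{eq:large}, it fits in $|V_c|$ bits.

\smallskip\noindent\emph{Writing and reading.}
Cut $m_c$ into consecutive pieces of lengths $f(c,c')$, with $c'$ in the order seen
from $c$, and send each piece to its center $c'$. The four bits of the slots are
used as follows.
\begin{enumerate}
\item The first bit tells whether the slot is a center.
\item The second bit tells whether it is active.
\item The third bits of $V_c$ spell the header of $c$, padded with zeros.
\item The fourth bits of $V_c$ spell the pieces sent to $c$, with the senders in
  the order seen from $c$, padded with zeros. They fit by \eqref{eq:plan}.
\end{enumerate}
To recover $\omega(z)$, find the first slot $p$ seen from $z$; it is within
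distance $K$. If $p$ is not active, $\omega(z)$ is blank. Otherwise let $c$ be its
center. The headers of the centers within distance $10r$ of $c$ give $f(c,\cdot)$,
and also $f(\cdot,c')$ for each $c'$ that receives a piece of $m_c$. This locates
all pieces of $m_c$, hence the $K$-pattern at $p$, hence $\omega(z)$.

This procedure uses only relative positions, and it reads $X$ only within a
distance of $z$ bounded in terms of $r$ and $K$. It defines the local map
$\delta$, with output $\blank$ whenever the data read are not of the expected
form.\qed
\end{proof}

The two lemmas combine as follows.

\begin{lemma}\label{lem:compress}
Let $\Sigma$ be an SFT over $Q'$, let $\pi:Q'\to Q$, $Q_*\subseteq Q'$ and
$k,s\geq0$. There are an SFT $\Theta$ over $Q\times\{0,1\}$ and a local map
$\delta:\{0,1\}^G\to(Q'\cup\{\blank\})^G$ with the following properties.
\begin{enumerate}
\item If $(M,X)\in\Theta$, then $X$ is $s$-separated, and some $N\in\Sigma$ with
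  $\pi(N)=M$ agrees with $\delta(X)$ on the support of $\delta(X)$ and has no
  color of $Q_*$ elsewhere.
\item Let $N\in\Sigma$, and let $F_0$ be a set of at most $k$ cells outside which
  $N$ has no color of $Q_*$. Then there is $X$ such that $(\pi(N),X)\in\Theta$, the
  support of $\delta(X)$ contains $F_0$, and $\delta(X)$ agrees with $N$ on its
  support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\geq1$ be a radius of $\Sigma$. Take $b$ from Lemma~\ref{lem:code}, then
$R$ and $D$ from Lemma~\ref{lem:walls}, then $\delta$ from Lemma~\ref{lem:code}.
Write $\omega=\delta(X)$ and let $W$ be its support. We put $(M,X)$ in $\Theta$
when:
\begin{itemize}
\item[(a)] $X$ is $s$-separated, and $\pi(\omega(z))=M(z)$ for $z\in W$;
\item[(b)] every $\rho$-island of $W$ has diameter at most $D$;
\item[(c)] $\omega$ shows an allowed pattern on every ball $zB_\rho\subseteq W$;
\item[(d)] every island has a coloring by $Q'\setminus Q_*$ that projects to $M$
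  and that, together with $\omega$, shows an allowed pattern on every ball
  $zB_\rho$ meeting the island.
\end{itemize}
A ball $zB_\rho$ meets at most one island. So (d) makes sense, and the colorings of
the islands can be chosen independently, which proves the first property.

Conditions (a) and (c) are local. If the island of $z$ leaves $zB_D$, this can be
seen inside $zB_{D+2\rho}$, so (b) is local. Given (b), condition (d) is local too.
Thus $\Theta$ is an SFT.

For the second property, take $W\supseteq F_0$ from Lemma~\ref{lem:walls}. Apply
Lemma~\ref{lem:code} to the configuration equal to $N$ on $W$ and blank elsewhere.
The colorings required in (d) are given by $N$.\qed
\end{proof}

\begin{theorem}\label{thm:sofic}
A set is a sofic subshift if and only if it is defined by a sentence
$\exists X\,\forall z\,\psi$. More generally, it belongs to $\Mark_k$ if and only
if it is defined by a sentence
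\[
\exists X\,\bigl(\forall z\,\psi(z)\wedge\exists z\,\psi_1(z)\wedge\dots\wedge
\exists z\,\psi_k(z)\bigr).
\]
For any $s$, the formula $\psi$ can be chosen to force $X$ to be $s$-separated. If
the markers are disjoint, the $\psi_i$ can be chosen mutually exclusive.
\end{theorem}

\begin{proof}
Such a sentence clearly defines a member of $\Mark_k$. Conversely, consider the
projection by $\pi$ of the marked set given by $\Sigma,Q_1,\dots,Q_k$. Apply
Lemma~\ref{lem:compress} with $Q_*=\emptyset$. Let $\forall z\,\psi$ define
$\Theta$, and let $\psi_i(z)$ say that $\delta(X)(z)\in Q_i$. By the first property,
every model lies in the projection. The second property, with $F_0$ containing one
occurrence of each marker, gives the other inclusion.\qed
\end{proof}

As a by-product, the integer in \cite[Theorem~1.2]{Seward} can always be taken to
be~$2$.

\begin{corollary}
Every continuous action of a countable non-amenable group on a compact metrizable
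space is a factor of a subshift on two colors.
\end{corollary}

\begin{proof}
By Seward's theorem, the action is a factor of a subshift over some finite set $Q$.
The group has a finitely generated non-amenable subgroup $G$. For every $b$, the
set $G$ is $(b,R)$-expanding for some $R$. So Lemma~\ref{lem:code} gives a local map
from $\{0,1\}^G$ onto $Q^G$, once $\blank$ is replaced by some color. Apply this map
on each left coset of $G$ and take the preimage of the subshift.\qed
\end{proof}

\section{Separation Results}

We first check that the remaining set quantifier cannot be removed.

\begin{proposition}\label{prop:fo}
Some sofic subshift is not FO-definable.
\end{proposition}

\begin{proof}
Over $\{0,1,2,3\}$, forbid paths of nonzero cells from a $2$ to a $3$. This subshift
is sofic: ask for a set that contains every $2$, contains no $3$, and does not
separate adjacent nonzero cells.

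Given $r\geq1$, take a geodesic of length more than $2r$ and a translate of it at
distance more than $2r$. Color their inner cells $1$, and all cells off the two paths
$0$. The endpoints can be colored $(2,2)$ on the first path and $(3,3)$ on the
second, or else $(2,3)$ and $(3,2)$. Every $r$-pattern occurs equally often in the
two configurations, but only the first belongs to the subshift. Hanf's lemma
concludes.\qed
\end{proof}

Next we turn to first-order quantifiers. Let $\Two$ be the FO-definable set of
$\{0,1,2\}$-configurations with exactly one $1$ and exactly one $2$. A bar denotes
a tuple of variables of any length.

\begin{proposition}\label{prop:two}
\begin{enumerate}
\item $\Two$ is not definable with a prefix $\exists\bar X\exists x\forall\bar y$ or
  $\exists\bar X\exists\bar x$.
\item If $\Two$ belongs to some $\Mark_k$, or is definable with a prefix
  $\exists\bar X\forall x\exists y$, then the sunny-side-up subshift is sofic.
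\end{enumerate}
\end{proposition}

\begin{proof}
1. For the first prefix, take models in which the distance between the $1$ and the
$2$ tends to infinity. Choose witnesses $\bar X$ and $x$, and translate so that
$x=e$. A limit point is still a model, yet it lacks a $1$ or a $2$. With the second
prefix, a model stays a model when a $1$ is added far from the witnesses $\bar x$.

2. Fix an element of $\Two$ whose $1$ is at $e$. Let $N$ be a marked configuration
projecting to it or, in the second case, its expansion by witnesses $\bar X$. Let
$r$ bound the radius of the SFT or the depth of the terms. Define an SFT $\Sigma_n$
by two rules:
\begin{itemize}
\item every $3r$-pattern is one that occurs in $N$;
\item at every cell projecting to $1$, the $n$-pattern is that of $N$ at $e$.
\end{itemize}
Then $N\in\Sigma_n$. We claim that, for large $n$, every $N'\in\Sigma_n$ with a cell
projecting to $1$ projects into $\Two$. Granting this, the sets of cells projecting
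to $1$ form a sofic subshift that contains $\{e\}$ and no set with two or more cells.
Being closed and invariant, it is the sunny-side-up subshift.

To prove the claim, translate $N'$ so that it agrees with $N$ on $B_n$. In the marked
case it is enough that $B_n$ contain an occurrence of each marker.

In the other case we must check $\forall x\exists y\,\psi(x,y)$ in $N'$. Choose $m$
such that, for each $r$-pattern of $N$, the ball $B_m$ contains either all its
occurrences or more than $|B_{2r}|$ of them. Let $n=m+5r$. Given $x$, choose $x_0$
whose $3r$-pattern in $N$ is that of $x$ in $N'$, taking $x_0=x$ if
$x\in B_{m+2r}$. Let $y_0$ be a witness for $x_0$ in $N$.

If $d(x_0,y_0)\leq2r$, then $xx_0^{-1}y_0$ is a witness for $x$. Suppose that
$d(x_0,y_0)>2r$. For cells that far apart, $\psi$ depends only on their two
$r$-patterns. So it is enough to find $y\in B_m$ with the same $r$-pattern as $y_0$
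and with $d(x,y)>2r$. Such a $y$ exists if $B_m$ contains more than $|B_{2r}|$
occurrences of this pattern. Otherwise $y_0\in B_m$, and $y=y_0$ will do, since
either $x=x_0$ or $x\notin B_{m+2r}$.\qed
\end{proof}

In the plane, two markers do the work of any finite number \cite{JT09}. This fails
as soon as the group branches at infinity. The proof is a pumping argument across
finite cuts, of the kind used by Cohen \cite{Cohen} to produce periodic points.

\begin{theorem}\label{thm:ends}
If $G$ has infinitely many ends, then for every $k$ the family of subsets of $G$ with
at least $k+1$ cells belongs to $\Mark_{k+1}$ but not to $\Mark_k$.
\end{theorem}

\begin{proof}
For the first assertion, put distinct labels on $k+1$ cells of the set.

Let $B$ be a ball whose complement has at least $k+2$ infinite components. Say that
$h$ \emph{contracts} such a component $U$ if $h(B\cup U)\subseteq U$. We first show
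that at most one of them is contracted by no element.

Suppose that $U$ is not contracted, and take $g$ with $gB\subseteq U$. The set
$G\setminus U$ is connected and avoids $gB$, so it lies in $gV$ for a component $V$
of $G\setminus B$. If $V\neq U$, then $g$ contracts $U$. Hence $V=U$, which means that
$g(G\setminus U)\subseteq U$. If a second infinite component $U'$ satisfied
$g'(G\setminus U')\subseteq U'$, then $gg'$ would contract $U$. So at least $k+1$
infinite components are contracted.

Assume now that the family is the projection of a $k$-marked set, whose SFT $\Sigma$
has radius $\rho$ and colors $Q'$. Put $I=BB_{2\rho}$ and $J=|Q'|^{|I|}$. If $h$
contracts $U$, a path from $G\setminus U$ to $h^jU$ meets each of the disjoint sets
$hB,\dots,h^jB$. So the decreasing sets $U_j=h^jU$ have empty intersection. Replacing
$h$ by a power, we may assume that $I\cap U_1=\emptyset$.

In each of $k+1$ contracted components, pick one cell of the corresponding set $U_J$.
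Let $N$ be a marked configuration that projects to the set of these cells. Select one
occurrence of each marker. One of the $k+1$ components, say $U$, contains no selected
cell. There are $0\leq i<j\leq J$ with $N(h^iz)=N(h^jz)$ for all $z\in I$. Put
$g=h^{j-i}$, and define
\[
N_0=N,\qquad
N_{n+1}=\begin{cases}N&\text{outside }U_j,\\ gN_n&\text{on }U_j.\end{cases}
\]
Each $N_n$ agrees with $N$ on $h^iI$, which is disjoint from $U_j$. Hence $gN_n$
agrees with $N$ on $h^jI$. A ball of radius $\rho$ that meets both $U_j$ and its
complement meets $h^jB$, so it lies in $h^jI$. By induction, $N_n\in\Sigma$, and the
projection of $N_n$ meets $U$ only inside $g^nU_j$. A limit point of $(N_n)$ therefore
belongs to $\Sigma$, has all the markers, and projects to a set of only $k$ cells.
This is a contradiction.\qed
\end{proof}

\section{Characterizations of EMSO}

\subsection{Shortest Prefixes}

Let $\psi_1,\dots,\psi_k$ be mutually exclusive formulas in one variable, and put
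\[
\chi(x,y)\ =\ \bigwedge_{i<k}\bigl(\psi_i(x)\Rightarrow\psi_{i+1}(y)\bigr)\ \wedge\
\Bigl(\bigl(\textstyle\bigwedge_{i<k}\neg\psi_i(x)\bigr)\Rightarrow\psi_1(y)\Bigr).
\]
Then
\begin{equation}\label{eq:cycle}
\bigwedge_{i\leq k}\exists z\,\psi_i(z)\quad\iff\quad\forall x\,\exists y\,\chi(x,y).
\end{equation}
Indeed, each $x$ makes exactly one demand on $y$, which gives the implication from
left to right. Conversely, following witnesses from any cell leads to a cell that
satisfies no $\psi_i$ with $i<k$, and from there to cells satisfying
$\psi_1,\dots,\psi_k$ in turn.

\begin{theorem}\label{thm:four}
Over every infinite finitely generated group, a set is EMSO-definable if and only if
it is defined by a sentence $\exists X\,\forall x\,\forall y\,\exists z\,\psi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pointed}, an EMSO-definable set is the projection of a pointed
set with disjoint markers $Q_1,\dots,Q_k$. Apply Lemma~\ref{lem:compress} with
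$Q_*=\bigcup_iQ_i$. Let $\forall z\,\psi_0$ define $\Theta$, and let $\psi_i(z)$ say
that $\delta(X)(z)\in Q_i$. In both parts of that lemma, the cells where $N$ has a
color of $Q_i$ are exactly those that satisfy $\psi_i$. By \eqref{eq:cycle}, the set is
therefore defined by
\[
\exists X\,\forall x\,\forall y\,\exists z\ \Bigl(\psi_0(x)\wedge\chi(x,z)\wedge
\bigwedge_{1\leq i\leq k}\bigl(\psi_i(x)\wedge\psi_i(y)\Rightarrow x=y\bigr)\Bigr).
\]
The converse is trivial.\qed
\end{proof}

\begin{theorem}\label{thm:three}
The following are equivalent for an infinite finitely generated group.
\begin{enumerate}
\item The sunny-side-up subshift is sofic.
\item Every EMSO-definable set is defined by a sentence
  $\exists X\,\forall x\,\exists y\,\psi$.
\item Every EMSO-definable set belongs to some $\Mark_k$.
\item Every sentence $\exists\bar X\,\forall z_1\dots\forall z_p\,\psi$ defines a sofic
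  subshift.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. Then ``at most one cell has its color in $Q_i$'' is a sofic constraint. So a
$k$-pointed set with disjoint markers is the projection of a $k$-marked set with
disjoint markers. Proposition~\ref{prop:pointed} now gives 3, and
Theorem~\ref{thm:sofic} together with \eqref{eq:cycle} gives 2.

Each of 2 and 3 implies 1 by Proposition~\ref{prop:two}. So does 4, because the
sunny-side-up subshift is defined by a universal FO sentence.

To derive 4 from 1, we adapt the induction on $p$ of \cite{JT09}. Let $p\geq2$ and put
$\psi$ in conjunctive normal form. It is enough to remove $z_p$ from each clause, at the
price of new existential set quantifiers. Terms are right translations. So an equality
that involves $z_p$ either has a constant truth value or can be written $z_p=u$, with
$u$ a term in another variable. If the clause contains a literal $z_p\neq u$,
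substitute $u$ for $z_p$. Otherwise the clause reads
\[
\eta(z_p)\vee z_p=u_1\vee\dots\vee z_p=u_m\vee\theta(z_1,\dots,z_{p-1}).
\]
Let $E$ be the set of cells where $\eta$ fails. The clause holds for all $z_p$ if and
only if $\theta$ holds or $E\subseteq\{u_1,\dots,u_m\}$.

Guess sets $Y_1,\dots,Y_m$ with at most one cell each. Guess also truth values
$v,v_1,\dots,v_m$, represented by sets that do not separate adjacent cells. Require that
$v$ imply $E\subseteq\bigcup_iY_i$ and that $v_i$ imply $Y_i=\emptyset$. By 1, all these
requirements can be written with existential set quantifiers and the single first-order
quantifier $\forall z_1$. Now replace ``$E\subseteq\{u_1,\dots,u_m\}$'' by
\[
v\wedge\bigwedge_i\Bigl(v_i\vee\bigvee_jY_i(u_j)\Bigr).
\]
For every admissible guess, this formula implies the inclusion. For the following guess
it is equivalent to the inclusion, whatever $z_1,\dots,z_{p-1}$ are. If $|E|>m$, let
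$v$ be false. Otherwise let $v$ be true, let $\bigcup_iY_i=E$, and let $v_i$ be true
exactly when $Y_i$ is empty. This removes $z_p$. When $p=1$, the sentence defines a
projection of an SFT.\qed
\end{proof}

\begin{corollary}\label{cor:length}
The least length of a complete prefix is three if the sunny-side-up subshift is sofic,
and four otherwise.
\end{corollary}

\begin{proof}
A complete prefix has a set quantifier by Proposition~\ref{prop:fo}. If it has at most
two first-order quantifiers, they are $\forall x\exists y$ by
Proposition~\ref{prop:two}. Theorems~\ref{thm:four} and~\ref{thm:three} give the
rest.\qed
\end{proof}

\subsection{Doubly-Marked Sets}

We now ask when $k$ can be taken equal to $2$ in Theorem~\ref{thm:three}. Let $\NE_k$
be the set of tuples $(X_1,\dots,X_k)$ of nonempty subsets of $G$. Say that $G$ has the
\emph{two-marker property} if $\NE_k\in\Mark_2$ for all $k$. This implies
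$\Mark_k\subseteq\Mark_2$ for all $k$: take for $X_i$ the set of cells colored in $Q_i$.
The definition also makes sense for the trivial group, which has the property.

\begin{lemma}\label{lem:poly}
Virtually polycyclic groups have the two-marker property.
\end{lemma}

\begin{proof}
Such a group has a subgroup of finite index obtained from the trivial group by
successive extensions with quotient $\ZZ$. So it is enough to pass the property from a
finitely generated subgroup $H$ to $G$ in the two cases below. Fix a $2$-marked set over
$H$ that projects onto the tuples $(X'_1,\dots,X'_k)$ of nonempty subsets of $H$.

Suppose first that $G=HT$ with $T$ finite. Label the cells by right cosets of $H$, the
label of $za$ being the label of $z$ multiplied by $a$. The cells labeled $H$ form one
left coset of $H$. Impose the given rules and markers on this coset, and require $zT$ to
meet $X_i$ for each $z\in X'_i$. The result projects onto $\NE_k$.

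Suppose next that $G=H\rtimes\langle\tau\rangle$ with $\tau$ of infinite order. Give
each cell a sign in $\{-1,0,1\}$, constant on the cosets of $H$ and nondecreasing from
$z$ to $z\tau$. A cell $z$ of sign $0$ is a \emph{bottom} cell if $z\tau^{-1}$ has sign
$-1$, and a \emph{top} cell if $z\tau$ has sign $1$. A second layer takes the same color
at $z$ and $z\tau$, and obeys the rules over $H$ on the bottom coset. We ask for the
first marker on a bottom cell and for the second on a top cell. Finally, we add sets
$Y_i$ of cells of sign $0$. The set $Y_i$ must contain the bottom cells of $X'_i$, and
must contain $z\tau$ whenever $z\in Y_i\setminus X_i$.

If both markers occur, finitely many cosets have sign $0$, and the bottom coset carries
both markers over $H$. So $X'_i$ is nonempty, and following $Y_i$ along $\tau$ leads to a
cell of $X_i$. Conversely, given cells $x_i\in X_i$, give sign $0$ to a finite interval
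of cosets that contains them. Let $X'_i$ consist of the bottom cell of
$x_i\langle\tau\rangle$, and let $Y_i$ be the segment from that cell to $x_i$.\qed
\end{proof}

A \emph{regular normal form} is a regular language $L\subseteq A^*$ that maps
bijectively onto $G$. We need the following facts about automatic groups
\cite[Chapter~2]{Epstein}. They are finitely presented, and they have a regular normal
form in which the lengths of the words representing adjacent cells differ by at most a
constant $\lambda$. Free abelian groups of finite rank and hyperbolic groups are
automatic.

In the next proof, a sublevel set of a height function plays the part of the rectangle
used in \cite{JT09}. Coding a function by its increments is standard, see \cite{Cohen}.
The parity argument for cuts goes back to \cite{BB,Timar}.

\begin{lemma}\label{lem:auto}
One-ended automatic groups have the two-marker property.
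\end{lemma}

\begin{proof}
Fix a finite presentation that includes the relators $aa^{-1}$, and let $\kappa$ bound
the lengths of its relators. Let $L$ and $\lambda$ be as above, and let $h_0(z)$ be the
length of the normal form of $z$. Take a partial deterministic automaton for $L$ with
$\nu$ states, in which every state can reach an accepting state, and call its initial
state $q_0$. Put $C=(\lambda+1)\nu+h_0(e)$. To $X_1,\dots,X_k$ we add two sets $O$ and
$O'$, which serve as the markers, and the following layers.
\begin{enumerate}
\item Each cell $z$ carries integers $\Delta_a(z)\in[-\lambda,\lambda]$, for $a\in A$,
  whose sum along every relator is zero. So $\Delta_a(z)=h(za)-h(z)$ for some function
  $h:G\to\ZZ$.
\item Each cell carries a set of pairs $(q,u)$, where $q$ is a state and $u$ is an
  integer with $|u|\leq C$. Cells of $O$ carry $(q_0,0)$. If $z$ carries $(q,u)$ and
  $q\cdot a$ is defined, then $za$ must carry $(q\cdot a,\,u+\Delta_a(z)-1)$.
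\item A set $E$ contains $O'$ and avoids $O$. Let $\partial E$ be the set of its cells
  that have a neighbor outside $E$. Each $z\in\partial E$ carries an offset
  $o(z)\in\{1,\dots,\lambda\}$. The function $h-o$ takes the same value on any two cells
  of $\partial E$ at distance at most $\kappa$.
\item There are $k+1$ layers of arrows, numbered $0,\dots,k$. In each layer, a cell sends
  at most one arrow, to a neighbor, and receives at most one. The \emph{sources} are the
  cells of $O'$ in layer $0$ and the cells of $O$ in the other layers. Sources receive no
  arrow. A cell is \emph{used} if it is a source or receives an arrow. In layer $0$, used
  cells lie in $E$ and send an arrow. In layer $i\geq1$, they lie outside $E$ and send an
  arrow unless they belong to $X_i$.
\end{enumerate}
All these rules are local. A path of arrows that starts at a source never repeats a cell.

Suppose that $x\in O$ and $y\in O'$. We show that every $X_i$ is nonempty. By rule 2,
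$|h(xw)-h(x)-|w||\leq C$ for all $w\in L$. So $h(z)\geq h(x)+d(x,z)-C$ for every cell
$z$, and a set on which $h$ is bounded must be finite. Split $\partial E$ into components,
cells at distance at most $\kappa$ being adjacent. By rule 3, each component $Z$ is
finite.

Let $\Gamma_Z$ be the finite set of edges between $Z$ and $G\setminus E$. A loop labeled by
a relator passes an even number of times between $E$ and its complement. Its cells in
$\partial E$ all belong to one component, so it crosses $\Gamma_Z$ an even number of times.
The same then holds for every closed walk. Hence $\Gamma_Z$ is the set of edges between
some set $F_Z$ and its complement. As $G$ has one end, we may take $F_Z$ finite.

The path of layer $0$ from $y$ is infinite and stays in $E$, so it crosses no $\Gamma_Z$.
Therefore $y$ belongs to no $F_Z$. A walk from $x\notin E$ to $y\in E$ crosses some
$\Gamma_Z$ an odd number of times, and then $x\in F_Z$. For $i\geq1$, the path of layer $i$
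from $x$ avoids $E$, so it stays in this finite set. It must stop, and it can stop only in
$X_i$.

Conversely, let the $X_i$ be nonempty. Take $h=h_0$ and $O=\{e\}$. Let $z$ carry the pairs
$(q_0\cdot w,\ h(z)-h(e)-|w|)$, where $w$ ranges over the prefixes of words of $L$ that
represent $z$. Such a prefix extends to a word of $L$ with at most $\nu$ more letters. So
$|h(z)-|w||\leq(\lambda+1)\nu$, and rule 2 is satisfied.

In layer $i\geq1$, draw a simple path from $e$ to a cell of $X_i$. Let $n$ be the maximum of
$h$ on these paths, and let $E$ be the infinite component of the cofinite set $\{h>n\}$.
Every cell of $\partial E$ has a neighbor where $h\leq n$, so the offsets $o=h-n$ satisfy
rule 3. In layer $0$, draw an infinite simple path in $E$, and let $O'$ consist of its first
cell.\qed
\end{proof}

\begin{theorem}\label{thm:two}
Let $G$ be infinite, and automatic or virtually polycyclic. Then the conditions of
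Theorem~\ref{thm:three} hold. Moreover, the EMSO-definable sets are exactly the projections
of $2$-marked sets if and only if $G$ has finitely many ends.
\end{theorem}

\begin{proof}
The group has a regular normal form. In the virtually polycyclic case, take the products
$\tau_1^{n_1}\cdots\tau_m^{n_m}t$ given by the decomposition in the proof of
Lemma~\ref{lem:poly}. Remove the word that represents $e$, and take an automaton for the
remaining language. Given $X\subseteq G$, let each cell carry a set of states, such that $za$
carries $q\cdot a$ whenever $z$ carries $q$. Require the cells of $X$ to carry the initial
state and no accepting state. If $|X|\leq1$, the smallest labeling that contains the initial
state on $X$ and obeys the propagation rule is a solution. If $X$ contains $z\neq z'$, the
normal form of $z^{-1}z'$ shows that there is no solution. So the sunny-side-up subshift is
sofic. (For virtually polycyclic and hyperbolic groups this also follows from \cite{DY}.)

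Thus every EMSO-definable set lies in some $\Mark_k$. An infinite finitely generated group has
one, two or infinitely many ends, and it is virtually $\ZZ$ if it has two. So
Lemmas~\ref{lem:poly} and~\ref{lem:auto} cover all cases with finitely many ends.
Theorem~\ref{thm:ends} covers the remaining case.\qed
\end{proof}

For these groups, which include the plane, we can now list all complete prefixes.

\begin{corollary}
Let $G$ be infinite, and automatic or virtually polycyclic. A prefix is complete over $G$ if
and only if it contains $\exists X\forall x\exists y$ as a subsequence, or $G$ has finitely
many ends and it contains $\exists X\exists x\exists y\forall z$ as a subsequence.
\end{corollary}

\begin{proof}
These prefixes are complete by Theorems~\ref{thm:sofic}, \ref{thm:three} and~\ref{thm:two}.
Conversely, a complete prefix has a set quantifier by Proposition~\ref{prop:fo}. If it does not
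contain $\exists X\forall x\exists y$, it has the form
$\exists\bar X\exists x_1\dots\exists x_k\forall y_1\dots\forall y_p$.
Proposition~\ref{prop:two} gives $k\geq2$ and $p\geq1$. A sentence with this prefix and matrix
$\psi$ says that there are $\bar X$ and nonempty sets $Y_1,\dots,Y_k$ such that
\[
\forall\bar x\,\forall\bar y\ \Bigl(\bigl(\textstyle\bigwedge_iY_i(x_i)\bigr)\Rightarrow\psi\Bigr).
\]
The displayed constraint is sofic by Theorem~\ref{thm:three}, so the sentence defines a member
of $\Mark_k$. By Theorem~\ref{thm:ends}, $G$ has finitely many ends.\qed
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item By Theorems~\ref{thm:ends} and~\ref{thm:three}, EMSO can coincide with $\Mark_2$ only if
  $G$ has finitely many ends and a sofic sunny-side-up subshift. We proved the converse only for
  automatic and virtually polycyclic groups. Does it hold for all groups? If not, is there a
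  group for which the number of markers needed is finite and greater than two?
\item Lemma~\ref{lem:compress} applies to a block of existential quantifiers placed directly in
  front of local conditions. At higher levels of the alternation hierarchy, can every block be
  reduced to one set variable?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABS} N. Aubrun, S. Barbieri, M. Sablik. A notion of effectiveness for subshifts on
finitely generated groups. \emph{Theoret. Comput. Sci.} 661:35--55, 2017.

\bibitem{BB} E. Babson, I. Benjamini. Cut sets and normed cohomology with applications to
percolation. \emph{Proc. Amer. Math. Soc.} 127:589--597, 1999.

\bibitem{Balliu} A. Balliu, S. Brandt, F. Kuhn, K. Nowicki, D. Olivetti, E. Rotenberg,
J. Suomela. Local advice and local decompression. arXiv:2405.04519, 2024.

\bibitem{Cohen} D. B. Cohen. The large scale geometry of strongly aperiodic subshifts of finite
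type. \emph{Adv. Math.} 308:599--626, 2017.

\bibitem{DY} F. Dahmani, A. Yaman. Symbolic dynamics and relatively hyperbolic groups.
\emph{Groups Geom. Dyn.} 2:165--184, 2008.

\bibitem{DHZ} T. Downarowicz, D. Huczek, G. Zhang. Tilings of amenable groups.
\emph{J. Reine Angew. Math.} 747:277--298, 2019.

\bibitem{DK} C. Dru\c{t}u, M. Kapovich. \emph{Geometric Group Theory}. American Mathematical
Society, 2018.

\bibitem{EF} H.-D. Ebbinghaus, J. Flum. \emph{Finite Model Theory}. Springer, 1995.

\bibitem{Epstein} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston.
\emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{GRST} D. Giammarresi, A. Restivo, S. Seibert, W. Thomas. Monadic second-order logic over
rectangular pictures and recognizability by tiling systems. \emph{Inform. and Comput.}
125:32--45, 1996.

\bibitem{JT09} E. Jeandel, G. Theyssier. Subshifts, languages and logic. arXiv:0904.2457, 2009.

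\bibitem{JT13} E. Jeandel, G. Theyssier. Subshifts as models for MSO logic.
\emph{Inform. and Comput.} 225:1--15, 2013.

\bibitem{Matz} O. Matz. One quantifier will do in existential monadic second-order logic over
pictures. In \emph{MFCS 1998}, LNCS 1450, pages 751--759.

\bibitem{Otto} M. Otto. A note on the number of monadic quantifiers in monadic $\Sigma^1_1$.
\emph{Inform. Process. Lett.} 53:337--339, 1995.

\bibitem{PT} R. Pallen, I. T\"orm\"a. Multidimensional tilings and MSO logic.
arXiv:2505.17699, 2025.

\bibitem{Seward} B. Seward. Every action of a non-amenable group is the factor of a small action.
\emph{J. Mod. Dyn.} 8:251--270, 2014. arXiv:1311.0738.

\bibitem{Thomas} W. Thomas. Classifying regular events in symbolic logic.
\emph{J. Comput. System Sci.} 25:360--376, 1982.

\bibitem{Timar} \'A. Tim\'ar. Cutsets in infinite graphs. \emph{Combin. Probab. Comput.}
16:159--166, 2007.

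\bibitem{Torma} I. T\"orm\"a. Subshifts, MSO logic, and collapsing hierarchies.
arXiv:1406.7155, 2014.

\end{thebibliography}

\end{document}
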